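\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\band}{\mathcal{B}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Mixing Time of Competitive Erosion on Cylinder Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Competitive erosion} is a two-colour version of internal diffusion limited aggregation: blue and red random walkers are released in turn, and each converts the first vertex of the other colour that it meets. On the cylinder of side $n$, with the colours released from opposite ends, a macroscopic interface is known to form after order $n^2$ rounds. We prove that the mixing time is of order $n^2\log n$, both on the cylinder and on the square. This answers, for these graphs, a question of Ganguly and Peres. Both bounds come from comparing the chain with a divisible model by means of an odometer function.
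\end{abstract}

\section{Introduction}

Let $V$ be the vertex set of a finite connected graph, and let $\mu_B,\mu_R$ be probability measures on $V$. \emph{Competitive erosion}, proposed by \textsc{Propp}, is a Markov chain $(B_t)$ on the $k$-element subsets of $V$. The vertices in $B_t$ are called blue and the others red. In each \emph{round}, a blue walker starts from $\mu_B$ and performs simple random walk until it stands on a red vertex, which it turns blue. Then a red walker starts from $\mu_R$ and turns red the first blue vertex that it visits. Without the red walkers, this is the \emph{internal diffusion limited aggregation} (IDLA) of \textsc{Diaconis and Fulton} \cite{DF}.

\textsc{Ganguly, Levine, Peres and Propp} \cite{GLPP} studied the chain on the cylinder of side $n$. They showed that at stationarity the colours are separated, with high probability, by a horizontal band of width $\varepsilon n$, and that such a state is reached from any start in $O(n^2)$ rounds. \textsc{Ganguly and Peres} \cite{GP} treated smooth planar domains, where the interface is a hyperbolic geodesic. A version on $\Z$ was analysed by \textsc{Ganguly, Levine and Sarkar} \cite{GLS}, and a continuum version by \textsc{Viklund and Witt Nystr\"om} \cite{VW}.

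The results of \cite{GLPP,GP} describe the chain on the macroscopic scale. In \cite[Section 2]{GP} it is noted that macroscopic mixing takes order $n^2$ rounds, and the order of the actual mixing time is left as an open problem. We know of no earlier polynomial upper bound for it, on the cylinder or on a planar domain. For IDLA on the cylinder, \textsc{Levine and Silvestri} \cite{LS} proved that a typical initial cluster is forgotten after at least order $n^2$ and at most order $n^2\log n$ particles. Their coupling rests on the abelian property, which is not available here because blue and red moves do not commute.

Our tool is the \emph{odometer} of the divisible sandpile of \textsc{Levine and Peres} \cite{LP}, used in the manner of \textsc{Huss and Sava} \cite{HS}. To obtain inner bounds for aggregation on the comb, they solve the divisible model explicitly. They then compare the particles with this solution by summing a Green function over the particle positions, with weights as in \textsc{Holroyd and Propp} \cite{HP}. We use both parts of this method. An explicit divisible profile gives the lower bound. For the upper bound we attach the pole of the Green function to a vertex at which two coupled chains disagree, and let the pole move with the disagreement.

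We work on
\[
V=\{0,\dots,n-1\}\times\{0,\dots,n\}
\]
with nearest-neighbour edges. The first coordinate is either periodic, which gives the \emph{cylinder} of \cite{GLPP}, or not, which gives the \emph{square}. The proofs are the same in both cases. The measures $\mu_B$ and $\mu_R$ are uniform on the bottom and the top row respectively, and $k=\lfloor\alpha|V|\rfloor$ for a fixed $\alpha\in(0,1)$. Let $\tmix$ be the first time at which, for every initial set, the law of $B_t$ is within total variation distance $1/4$ of the stationary law. We prove that, for large $n$,
\begin{equation}\label{eq:main}
c\,n^2\log n\le \tmix\le C\,n^2\log n,
\end{equation}
where $c,C>0$ depend only on $\alpha$.

Section \ref{sec:prelim} fixes notation and collects random walk estimates. Section \ref{sec:div} introduces the odometer and contains the lower bound, Theorem \ref{thm:lower}. In Section \ref{sec:disc} we couple two chains. Their disagreements move as annihilating random walks, at times dictated by the rest of the configuration, and we show that none of them can stay still for long. Section \ref{sec:mix} deduces the upper bound, Theorem \ref{thm:upper}.

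\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $N=|V|=n(n+1)$ and $L=\log n$. The positive constants $c,C$ depend only on $\alpha$ and may change from line to line. We write $z=(x,y)$, call $y$ the \emph{height} of $z$, and put $e=(0,1)$. The graph distance is $\mathrm d$.

Holding times do not affect where a walker stops. We therefore use the lazy walk, which attempts each of the four directions with probability $1/8$, and stays in place otherwise or if the attempted edge is absent. A \emph{step} is one transition of this walk. Its transition matrix $P$ is symmetric. Put $\Delta=P-I$, $\ip fg=\sum_z f(z)g(z)$ and $\En(f)=-\ip f{\Delta f}$. With $p_t=P^t$, define
\[
G(z,w)=\sum_{t\ge0}\Big(p_t(z,w)-\frac1N\Big),\qquad K_s(z,w)=\sum_{0\le t<s}p_t(z,w),
\]
so that $K_s=0$ for $s\le0$. Then
\begin{equation}\label{eq:kernels}
\Delta G(\cdot,w)=\tfrac1N-\delta_w,\qquad PK_{s-1}(\cdot,w)=K_s(\cdot,w)-\delta_w\quad(s\ge1).
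\end{equation}

Our walk is the image of a lazy walk on $\Z^2$ under periodization and reflection. The local limit theorem and the difference estimates on $\Z^2$, see \textsc{Lawler and Limic} \cite[Chapter 2]{LL}, give the following standard bounds:
\begin{gather}
p_t(z,w)\le \frac C{t+1}+\frac CN\quad(t\ge0),\qquad p_t(z,w)\ge \frac cN\quad(t\ge N/2),\label{eq:heat}\\
c\log\Big(2+\frac n{1+\mathrm d(z,w)}\Big)\le K_N(z,w)\le C\log\Big(2+\frac n{1+\mathrm d(z,w)}\Big),\label{eq:K}\\
|G(z,w)|\le CL,\qquad |G(w,z)-G(w,z+e)|\le \frac C{1+\mathrm d(z,w)}.\label{eq:G}
\end{gather}
By \eqref{eq:G}, the expected time to hit a given vertex is at most $CNL$, and the expected number of visits to a vertex before leaving a proper subset of $V$ is at most $CL$. The spectral gap of $P$ is at least $c/n^2$.

Put $\gamma=8/n$. Summing \eqref{eq:kernels} over rows gives, for $y<n$,
\begin{equation}\label{eq:sources}
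G\mu_B(z)-G\mu_B(z+e)=\gamma\,\frac{n-y}{n+1},\qquad G\mu_R(z+e)-G\mu_R(z)=\gamma\,\frac{y+1}{n+1}.
\end{equation}
Thus $G(\mu_B-\mu_R)=-\gamma y+\text{const}$. Similarly, for a walk started from $\mu_B$ and $y<y_1$,
\begin{equation}\label{eq:visits}
\E\big[\text{number of visits to $(x,y)$ before reaching height $y_1$}\big]=\gamma(y_1-y).
\end{equation}

For a function $\xi$ with sum zero let
\[
\|\xi\|^2=\ip\xi{G\xi}=\sup\big\{\ip\xi f^2:\ \En(f)\le1\big\}.
\]
We write $|\xi|_1$ for the $\ell^1$ norm.

\begin{lem}\label{lem:trace}
If $\xi$ has sum zero and $\omega(x)=\sum_y|\xi(x,y)|$, then $\|\xi\|^2\le Cn\sum_x\omega(x)^2$.
\end{lem}
\begin{proof}
Let $f$ have sum zero. In each column,
\[
\max_y f(x,y)^2\le\frac2{n+1}\sum_yf(x,y)^2+2n\sum_{y<n}\big(f(x,y+1)-f(x,y)\big)^2 .
\]
By the spectral gap bound, $\sum_x\max_yf(x,y)^2\le Cn\En(f)$. Now apply the Cauchy--Schwarz inequality to $|\ip\xi f|\le\sum_x\omega(x)\max_y|f(x,y)|$.
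\end{proof}

\section{Divisible Erosion}\label{sec:div}

In the divisible version of the model, suggested in \cite{GLPP}, a vertex may hold any fraction of blue mass.

\begin{defn}
A \emph{profile} is a function $\chi:V\to[0,1]$ with sum $k$. The \emph{odometer} of a $k$-element set $B$ relative to $\chi$ is $u=G(\one_B-\chi)$.
\end{defn}

We have $\chi=\one_B+\Delta u$. So, up to an additive constant, $u(z)$ is the mass that $z$ must emit in divisible topplings which turn $B$ into $\chi$. Its energy is $\En(u)=\|\one_B-\chi\|^2$. Whatever the profile, $u$ is superharmonic on $B$ and subharmonic off $B$. This gives a discrete form of the classical $H^{-1}$ monotonicity of Stefan-type problems, see \textsc{Br\'ezis} \cite{Br}.

\begin{lem}\label{lem:energy}
For every profile $\chi$, with $\xi=\one_{B_t}-\chi$,
\[
\E\big[\|\one_{B_{t+1}}-\chi\|^2\,\big|\,B_t\big]\le\|\xi\|^2-2\gamma\ip\xi y+CL .
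\]
\end{lem}
\begin{proof}
Let $u=G\xi$, and let the blue and the red walker stop at $Y$ and $Y'$. Then
\[
\|\xi+\delta_Y-\delta_{Y'}\|^2=\|\xi\|^2+2\big(u(Y)-u(Y')\big)+\|\delta_Y-\delta_{Y'}\|^2,
\]
and the last term is at most $CL$. The blue walker steps only from vertices in $B_t$, and the red walker only from vertices outside $B_t$. Hence $\E u(Y)\le\ip{\mu_B}u$ and $\E u(Y')\ge\ip{\mu_R}u$. Finally, $\ip{\mu_B-\mu_R}u=-\gamma\ip\xi y$ by \eqref{eq:sources}.
\end{proof}

\subsection{Divisible Erosion on the Cylinder}

Put $\kappa=k/n$ and $y_0=\lfloor\kappa\rfloor$. To a function $H(x)$ with values in $[0,n+1]$ and sum $k$ we associate the profile
\[
\chi^H(x,y)=\min\big\{1,\max\{0,H(x)-y\}\big\},
\]
whose column sums are $H(x)$. We construct an explicit profile which relaxes slowly, and show that the chain follows it. The use of a slow Fourier mode as a test function follows \textsc{Wilson} \cite{Wi}.

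\begin{thm}\label{thm:lower}
For large $n$ we have $\tmix\ge c\,n^2\log n$.
\end{thm}
\begin{proof}
Let $\varphi(x)=\cos(2\pi(x+\frac12)/n)$, and define $\theta>0$ by $\cosh\theta=2-\cos(2\pi/n)$, so that $\theta\le C/n$. Put
\[
\psi(y)=\frac{\cosh\theta(y+\frac12)}{\cosh\theta(y_0+\frac12)}\quad(y\le y_0),\qquad
\psi(y)=\frac{\cosh\theta(n+\frac12-y)}{\cosh\theta(n+\frac12-y_0)}\quad(y\ge y_0).
\]
Then $|\psi(y)-1|\le C|y-y_0|/n$, and $\Delta(\varphi\psi)=-b\,\varphi\one_{\{y=y_0\}}$ for some $0\le b\le C/n$. Define
\[
a_t=\sqrt n\,(1-\gamma b)^t,\qquad H_t=\kappa+a_t\varphi,\qquad \chi_t=\chi^{H_t},\qquad q_t=\gamma a_t\varphi\psi .
\]

\emph{The profile nearly solves the divisible dynamics.} Let $v_t=\chi_{t+1}-\chi_t$ and $r_t=v_t-\Delta q_t$. Both $v_t$ and $\Delta q_t$ have column sums $-\gamma ba_t\varphi(x)$ and constant sign in each column. So $|v_t|_1\le1$, and each column of $r_t$ has sum zero and $\ell^1$ norm at most $Cn^{-3/2}$. Moreover $r_t$ is supported in the strip $|y-y_0|\le\sqrt n+2$, which contains at most $Cn^{3/2}$ edges. Hence $|\ip{r_t}f|\le Cn^{-3/2}n^{3/4}\En(f)^{1/2}$, that is,
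\begin{equation}\label{eq:residual}
\|r_t\|^2\le Cn^{-3/2}.
\end{equation}
Next let $f_t=\gamma(\kappa-y)+q_t$. Then
\[
|f_t-\gamma(H_t-y)|=\gamma a_t|\varphi|\,|\psi-1|\le C\gamma\big(1+n^{-1/2}|H_t-y|\big).
\]
So $f_t$ has the sign of $H_t-y$, except at boundedly many vertices in each column, where $|f_t|\le C\gamma$. Therefore
\begin{equation}\label{eq:sign}
\ip{\one_B-\chi_t}{f_t}\le C\qquad\text{for every set }B.
\end{equation}

\emph{The chain follows the profile.} Round $H_0$ up or down to integers with sum $k$, and let $B_0$ have these column heights. Put $\xi_t=\one_{B_t}-\chi_t$ and $e_t=\E\|\xi_t\|^2$. Lemma \ref{lem:trace} gives $e_0\le Cn^2$. Since $|v_t|_1\le1$,
\[
\|\xi_{t+1}\|^2\le\|\one_{B_{t+1}}-\chi_t\|^2-2\ip{\xi_t}{Gv_t}+CL,
\]
and $Gv_t=-q_t+Gr_t+\text{const}$. Let $T=NL$. By Lemma \ref{lem:energy}, \eqref{eq:sign} and \eqref{eq:residual},
\[
e_{t+1}\le e_t+2\E\ip{\xi_t}{f_t}+2\sqrt{e_t}\,\|r_t\|+CL\le\Big(1+\frac1T\Big)e_t+CTn^{-3/2}+CL .
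\]
Thus $e_t\le Cn^{5/2}L^2$ for $t\le T$.

Regard $\varphi$ as a function on $V$. Then $\En(\varphi)\le C$ and $\ip{\chi_t}\varphi=a_tn/2$, so
\[
\E\big(\ip{\one_{B_t}}\varphi-a_tn/2\big)^2\le Cn^{5/2}L^2 .
\]
For $t\le cn^2L$ with $c$ small we have $a_t\ge n^{1/3}$. Since $8/3>5/2$, it follows that $\ip{\one_{B_t}}\varphi>0$ with probability $1-o(1)$. Replacing $\varphi$ by $-\varphi$ gives a second initial set, for which this quantity is negative with probability $1-o(1)$. One of the two laws is at distance at least $1/2-o(1)$ from the stationary law.
\end{proof}

\subsection{Confinement to a Band}

Let $\band(\rho)$ be the family of sets which contain every vertex below height $y_0-\rho$ and no vertex above height $y_0+\rho$. We need a version of the result of \cite{GLPP} with a rate. The exponents below are not optimized.

From now on $\chi=\chi^\kappa$ is the flat profile. Put $\xi_t=\one_{B_t}-\chi$ and $D_t=\sum_z|\xi_t(z)|\,|y-y_0|$. Then $\ip{\xi_t}y=D_t$, and Lemma \ref{lem:energy} reads
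\begin{equation}\label{eq:flat}
\E\big[\|\xi_{t+1}\|^2\,\big|\,B_t\big]\le\|\xi_t\|^2-2\gamma D_t+CL .
\end{equation}
A column in which $|\xi_t|$ has sum $\omega$ contributes at least $(\omega-1)_+^2/4\ge\omega^2/8-1/4$ to $D_t$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:trace},
\begin{equation}\label{eq:D}
|\xi_t|_1^2\le n(8D_t+2n),\qquad \|\xi_t\|^2\le Cn(D_t+n).
\end{equation}

\begin{lem}\label{lem:band}
Fix $2<\beta<4$ and $(\beta+2)/6<r<1$, and let $\rho=\lfloor n^r\rfloor$. Suppose that $\|\xi_0\|^2\le n^\beta$. With probability at least $1-n^{-c}$, where $c$ may depend on $\beta$ and $r$, the following hold:
\begin{enumerate}
\item in the first $NL$ rounds, no red walker stops below height $y_0-\rho$ and no blue walker stops above height $y_0+\rho$;
\item $B_N\in\band(2\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M=\max_{t\le NL}|\xi_t|_1$. In one round $|\xi_t|_1$ changes by at most $2$. So if $M\ge4n$, then by \eqref{eq:D} there are at least $M/4$ times $t\le2NL$ with $D_t\ge M^2/(64n)$. Summing \eqref{eq:flat}, we get
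\[
\E M^3\le 64n^3+Cn\sum_{t\le2NL}\E D_t\le Cn^{\beta+2}.
\]
For small $\eta>0$, therefore, $M\le M_0:=n^{2r-\eta}$ with probability at least $1-n^{-c}$.

Consider a round in which the set $A$ of red vertices below height $y_0$ has at most $M_0$ elements. A red walker which stops below $y_0-\rho$ must at some time begin a descent of $\rho-1$ rows inside $A$. Let $t_*=n^{2r-\eta/2}$. By \eqref{eq:heat}, a walk is outside $A$ after $\lceil CM_0\rceil$ steps with probability at least $1/2$. So it stays in $A$ for $t_*$ steps with probability at most $\exp(-cn^{\eta/2})$. By Azuma's inequality, the same bound holds for descending $\rho-1$ rows within $t_*$ steps. The expected number of steps of the walker is at most $CNL$. A union bound over steps and rounds, and the same argument for blue walkers, prove the first claim.

Suppose that some vertex $z$ below $y_0-2\rho$ is red. By \eqref{eq:visits}, a walk from $\mu_B$ visits $z$ before height $y_0-\rho$ with probability at least $c\rho/(nL)$. In that case the blue walker converts a red vertex below $y_0-\rho$. On the events above there are at most $M_0$ such vertices, and no new ones appear. Since $N\rho/(nL)\ge M_0n^\eta$, a binomial tail bound shows that no red vertex is left below $y_0-2\rho$ at time $N$, except with probability $n^{-c}$. Blue vertices are handled in the same way.
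\end{proof}

\begin{cor}\label{cor:band}
Put $\Lambda=n^{0.96}$.
\begin{enumerate}
\item[(a)] For every $B_0$ and every $t\ge CNL$, we have $B_t\in\band(n^{0.8})$ with probability at least $1-n^{-c}$.
\item[(b)] If $B_0\in\band(n^{0.8})$, then with probability at least $1-n^{-c}$ the blue set stays in $\band(\Lambda)$ throughout the first $NL$ rounds.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:flat} and \eqref{eq:D}, $\E\|\xi_t\|^2\le Cn^4e^{-ct/N}+CNL$. For (a), use Markov's inequality at time $t-N$, and then Lemma \ref{lem:band} with $\beta=2.2$ and $r=0.75$. In (b), Lemma \ref{lem:trace} gives $\|\xi_0\|^2\le Cn^{3.6}$, so we may take $\beta=3.7$ and $r=0.96$.
\end{proof}

\section{Discrepancies}\label{sec:disc}

Run two copies of the chain, with blue sets $S$ and $S'$, using the same random walk paths in both. This is the coupling that underlies the diffusive sorting of \cite{GLPP}. Place a \emph{positive particle} at each vertex of $S\setminus S'$ and a \emph{negative particle} at each vertex of $S'\setminus S$. Let $m$ be the initial number of particles of each sign.

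The blue walker moves in both copies until it first leaves $S\cap S'$, at a vertex $z$. If there is no particle at $z$, it stops in both copies. If there is a positive particle at $z$, the walker stops in the second copy and continues in the first until it leaves $S$. We say that the particle is \emph{launched}, and we let the walker carry it. This \emph{flight} may pass over other positive particles, which stay where they are. It ends either at a vertex without a particle, where the particle comes to rest, or at a negative particle, and then both are \emph{annihilated}.

Likewise, the red walker moves in both copies until it first enters $S\cup S'$. If it finds a positive particle there, it stops in the first copy and carries the particle until it enters $S'$. The rules for negative particles are obtained by exchanging $S$ and $S'$.

Thus the particles make random walk steps, one particle at a time, in an order which depends on the past. Two particles of opposite sign are annihilated as soon as they occupy the same vertex. In particular, $|S\setminus S'|$ never increases. We write $z_i$ for the position of particle $i$.

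We use the following convention. If, after a walker has stopped in both copies, one of the two sets is not in $\band(\Lambda)$, we say that the coupling \emph{fails}, and we stop it. A particle is \emph{dead} if it has been annihilated or the coupling has failed, and \emph{alive} otherwise. Dead particles keep their last position.

A \emph{contact} is a step made by a particle from a vertex occupied by another live particle. The next lemma is in the spirit of \textsc{Coppersmith, Tetali and Winkler} \cite{CTW}, who studied random walks scheduled by an adversary.

\begin{lem}\label{lem:apriori}
Each particle makes at most $CmNL$ steps in expectation, and takes part in at most $Cm^2L$ contacts in expectation.
\end{lem}
\begin{proof}
Let $s_i$ be the number of steps made by $i$ so far. By \eqref{eq:kernels},
\[
G(z_i,z_j)-\frac{s_i+s_j}N+\#\{\text{contacts of $i$ and $j$}\}
\]
is a martingale until $i$ or $j$ dies. Particles of opposite sign have no contacts. So, by \eqref{eq:G}, $i$ makes at most $CNL$ steps in expectation while a given particle of the opposite sign is alive. Every step of $i$ is made while some such particle is alive, which gives the first claim. The martingale then shows that each pair has at most $CmL$ contacts in expectation.
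\end{proof}

\subsection{Green Function Weights}

A particle could be buried at a vertex which the walkers hardly ever reach. The following estimate rules this out. The reason is that the current from $\mu_B$ to $\mu_R$ must cross every vertical edge: while a particle rests, the gradient of the odometer at its position grows at a steady rate.

\begin{prop}\label{prop:speed}
Suppose that $S,S'\in\band(\Lambda)$ at the start of a round, and that $m\le L^4$. For each particle and all $\delta,\varepsilon\in(0,1]$,
\begin{equation}\label{eq:local}
\P\big[\text{it is alive after $\lceil\delta N\rceil$ rounds, with fewer than $\varepsilon N$ steps}\big]\le C\,\frac{\sqrt\varepsilon+n^{-1/30}}\delta .
\end{equation}
Moreover, there is a constant $C_0$ such that for all $A\ge1$,
\begin{equation}\label{eq:global}
\P\big[\text{it is alive after $\lceil C_0AN\rceil$ rounds, with fewer than $AN$ steps}\big]\le e^{-A}.
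\end{equation}
\end{prop}
\begin{proof}
By symmetry we may assume that the particle is positive. We call it \emph{tagged} and denote its position by $Z$. Let $\alpha'=\min\{\alpha,1-\alpha\}/2$. Let $\sigma$ be the first moment at which the tagged particle dies, completes $\lceil\varepsilon N\rceil$ steps, or is at vertical distance at least $\alpha'n$ from $y_0$, or at which round $\lceil\delta N\rceil$ ends. Up to $\sigma$, let $\tau$ be the number of walkers released and $J$ the number of launches of the tagged particle.

The height of $Z$ starts within $\Lambda$ of $y_0$. Up to $\sigma$ it is a martingale which makes at most $\lceil\varepsilon N\rceil$ jumps, each of size one. Its final value $y_\sigma$ therefore satisfies
\begin{equation}\label{eq:height}
\E|y_\sigma-y_0|\le C(n\sqrt\varepsilon+\Lambda),\qquad \P\big[|y_\sigma-y_0|\ge\alpha'n\big]\le C(\varepsilon+1/N).
\end{equation}
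Since $\Lambda L\le n^{1-1/30}$, Markov's inequality reduces \eqref{eq:local} to the bound
\begin{equation}\label{eq:tau}
\E\tau\le Cn\,(n\sqrt\varepsilon+\Lambda L).
\end{equation}

\emph{Many walkers force many launches.} Let $S$ denote the current blue set of the first copy. Let $\zeta$ be $\one_S$, modified as follows. Add $\delta_v$ while the blue walker of the first copy is at $v$ and is not carrying the tagged particle. Subtract $\delta_v$ while the red walker of the first copy is at $v$. Define the weight
\[
W=\sum_v(\zeta-\chi)(v)\,h(v,Z),\qquad h(v,z)=G(v,z)-G(v,z+e).
\]
Between rounds, $W=u(Z)-u(Z+e)$, where $u$ is the odometer of $S$. Apart from a bounded number of vertices, $\zeta-\chi$ is supported within vertical distance $\Lambda$ of $y_0$. So \eqref{eq:G} gives $|W|\le C\Lambda L$. We list all the ways in which $W$ changes before $\sigma$.
\begin{enumerate}
\item A walker is released. By \eqref{eq:sources}, the expected increase of $W$ is at least $c/n$.
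\item The tagged particle is launched or ends a flight. Then $W$ changes by at most $C$.
\item The blue walker of the first copy steps from $v$, without carrying the tagged particle. The expected change is $\Delta h(\cdot,Z)(v)=\delta_{Z+e}(v)-\delta_Z(v)$. This is negative only if $v=Z$. In that case the walker is carrying another particle, so the step is a contact.
\item The red walker of the first copy steps from $v$. The expected change is $\delta_Z(v)-\delta_{Z+e}(v)$, which is negative only if $v=Z+e$. With probability $1/8$ such a step leads to $Z$, and then the tagged particle is launched or annihilated. So the expected number of these steps is at most $8(\E J+1)$.
\item The tagged particle steps. Now $\zeta=\one_S$. Translation by $e$ commutes with $\Delta$ away from the top and bottom rows, so the expected change is
\[
-(\one_S-\chi)(Z)+(\one_S-\chi)(Z+e)\ge-\one_{\{Z\in S,\ Z+e\notin S\}},
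\]
because $\chi$ is nonincreasing in $y$. In a blue flight, each step with $Z+e\notin S$ ends the flight with probability at least $1/8$, so there are at most $8\E J$ such steps in expectation. In a red flight $Z\notin S'$, so a step with $Z\in S$ is a contact.
\end{enumerate}
By optional stopping and Lemma \ref{lem:apriori},
\begin{equation}\label{eq:launch}
\frac cn\,\E\tau\le C\Lambda L+C\,\E J+Cm^2L\le C\Lambda L+C\,\E J .
\end{equation}

\emph{Many launches force a long flight.} Let $\nu_s$ be the conditional probability, just before the $s$-th walker is released, that it launches the tagged particle. Suppose that this walker is blue. Let $g_s(v)$ be the expected number of visits to $v$ by a walk from $\mu_B$ before it leaves $S$. At the resting position of the particle we have $g_s(Z)\ge\nu_s$. By the symmetry of $P$, the function $g_s$ is harmonic on $S$ off the bottom row. It vanishes off $S$, and by \eqref{eq:visits},
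\[
g_s(x,y)\le\gamma\big(|y-y_0|+\Lambda+1\big).
\]
If the walker is red, use instead the walk from $\mu_R$ stopped on entering $S'$. The resulting function has the corresponding properties.

In both cases $g_s(Z)$ is a martingale during the flight, up to $\sigma$, and it is zero when the flight ends. At most one flight is interrupted by $\sigma$. Hence, by \eqref{eq:height},
\[
\E\sum_{s\le\tau}\nu_s^2=\E\sum_{s\le\tau}\nu_s\one_{\{\text{launch by walker }s\}}
\le\gamma\,\E\big[|y_\sigma-y_0|+\Lambda+1\big]\le\frac Cn(n\sqrt\varepsilon+\Lambda).
\]
Since $\E J=\E\sum_{s\le\tau}\nu_s$, the Cauchy--Schwarz inequality yields
\[
(\E J)^2\le\frac Cn(n\sqrt\varepsilon+\Lambda)\,\E\tau .
\]
Together with \eqref{eq:launch} this proves \eqref{eq:tau}, and hence \eqref{eq:local}.

Finally, take $\delta=1$ and a small constant $\varepsilon$ in \eqref{eq:local}. In each block of $N$ rounds, whatever the past, the particle dies or makes $\varepsilon N$ steps with probability at least $1/2$. A binomial tail bound gives \eqref{eq:global}.
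\end{proof}

\section{Mixing Time}\label{sec:mix}

\begin{thm}\label{thm:upper}
For large $n$ and any two initial sets, the coupled chains coincide after $Cn^2\log n$ rounds with probability at least $3/4$. Consequently the stationary law is unique, and $\tmix\le Cn^2\log n$.
\end{thm}

Two random walks on $V$ need order $NL$ steps to meet. Treating the pairs of particles one at a time would therefore give only the bound $n^2\log^2n$. To remove the extra logarithm, we show that a group of particles annihilates faster than a single pair. The difficulty is that Proposition \ref{prop:speed} gives no upper bound on the speed, so the order of the steps might keep the particles of each sign bunched together.

We use $K_s$ with an index that decreases by one at each step. By \eqref{eq:kernels}, if $s_i$ and $s_j$ count the steps of two particles, then
\begin{equation}\label{eq:count}
K_{a-s_i-s_j}(z_i,z_j)
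\end{equation}
is a nonnegative supermartingale. It is a martingale, until one of them dies, if their signs are opposite.

For $s\le N$ put $F_s=K_N-K_s$, so that $F_s=K_N$ when $s\le0$. By \eqref{eq:kernels} and \eqref{eq:heat},
\begin{equation}\label{eq:F}
PF_{s-1}(\cdot,w)\le F_s(\cdot,w)+\frac CN,\qquad\text{and}\qquad F_s\le C\log\frac{2N}s\quad\text{if }s\ge1 .
\end{equation}

\subsection{Large Groups}

\begin{lem}\label{lem:conc}
Let $I$ be a family of particles. For $i\in I$, let $U_i$ be a process with values in $[0,CL]$ which changes only when $i$ steps. Suppose that certain steps, chosen predictably, are \emph{charged}. Suppose also that the expected change of $U_i$ is at most $C/N$ at a charged step, and at most $0$ at any other step. Let $s$ be the number of charged steps so far. Then, with probability at least $1-e^{-cm/L}$, at all times
\[
\sum_{i\in I}U_i\le2\sum_{i\in I}U_i(0)+\frac{Cs}N+2m .
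\]
\end{lem}
\begin{proof}
Choose $\theta=c/L$ such that $\theta U_i\le1$. Only one particle steps at a time, so
\[
e^{-C\theta s/N}\prod_{i\in I}(1+\theta U_i)
\]
is a nonnegative supermartingale. Apply the maximal inequality and the bounds $e^{x/2}\le1+x\le e^x$, valid for $x\in[0,1]$.
\end{proof}

\begin{prop}\label{prop:large}
Let $S,S'\in\band(n^{0.8})$ and $m=\lceil L^3\rceil$. The expected number of annihilations in the first $CN$ rounds is at least $cm$.
\end{prop}
\begin{proof}
Let $r_1=\lceil\log_2L\rceil$, and let $r_0$ and $C_1$ be large constants, chosen at the end. Divide time into consecutive periods labelled $r_1,r_1-1,\dots,r_0$, followed by a last period. Period $r>r_0$ has $\lceil2^{-r}N\rceil$ rounds. Period $r_0$ and the last period have $\lceil C_1N\rceil$ rounds each. The total length is $O(N)$.

Let $I_{r_1}$ consist of all particles. Let $I_{r-1}$ consist of those particles in $I_r$ which are alive at the end of period $r$ and have made at least $2^{-4r}N$ steps during it. Call period $r$ \emph{busy} if the particles of $I_r$ together make at least $2^rmN$ steps during it.

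A particle is \emph{slow} if it survives some period $r>r_0$ with fewer than $2^{-4r}N$ steps in it, or survives period $r_0$ with fewer than $2^{r_0}N$ steps in it. It is \emph{late} if it survives the last period with fewer than $N$ steps in it.

\emph{The particles are spread out at the start of the first busy period.} Fix $z\in V$ and $r>r_0$. Apply Lemma \ref{lem:conc} during period $r$ to
\[
U_i=F_{a-s_i}(z,z_i),\qquad i\in I_r,
\]
where $a=\lceil2^{-4r}N\rceil$, $s_i$ counts steps in this period, and every step is charged. By \eqref{eq:F}, $U_i(0)\le Cr$. At the end of the period, $U_i=K_N(z,z_i)$ for $i\in I_{r-1}$. Since $e^{-cm/L}\le e^{-cL^2}$, we may take a union bound over $z$ and $r$. Thus, with probability $1-o(1)$, if $r$ is the first busy period, then at its start
\begin{equation}\label{eq:spread}
\sum_{i\in I_r}K_N(z,z_i)\le C2^rm\qquad\text{for all }z\in V.
\end{equation}
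For $r<r_1$ we have used that period $r+1$ is not busy. For $r=r_1$ the bound follows from $K_N\le CL$.

\emph{A busy period forces deaths.} For each $r$ we define processes which begin at the start of period $r$. If that period is not busy, they are stopped at its end. Otherwise let $T_r$ be the moment at which $I_r$ completes $2^rmN$ steps in it, and let the processes run until the end of the last period. Now let $s_i$ count only the steps of $i$ after $T_r$.

Apply Lemma \ref{lem:conc} to $K_{N-s_i}(z,z_i)$, $i\in I_r$, charging the steps up to $T_r$. Together with \eqref{eq:spread}, this shows that with probability $1-o(1)$, for the first busy period $r$,
\begin{equation}\label{eq:sup}
\sum_{i\in I_r}K_{N-s_i}(z,z_i)\le C2^rm\qquad\text{for all $z$ and at all times.}
\end{equation}

For positive $i$ and negative $j$ in $I_r$, let $Y_{ij}=K_{N-s_i-s_j}(z_i,z_j)$, frozen when one of the two dies. Up to $T_r$, a step of $i$ or $j$ increases $Y_{ij}$ in expectation by $p_N(z_i,z_j)\ge c/N$, as long as both are alive. After $T_r$ it is a martingale.

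So $Y_{ij}$ is a submartingale with values in $[0,CL]$. The expected increment of $Y_{ij}^2$ is then at least the conditional variance of the increment of $Y_{ij}$. Hence the martingale part of $Y_{ij}$ has variance at most $CL^2$. The martingale parts belonging to disjoint pairs are orthogonal, so that of $\sum Y_{ij}$ has variance at most $Cm^3L^2$. By Chebyshev's inequality and a union bound over $r$, with probability $1-o(1)$ its final value is at most $m^2L^{-1/4}$ in absolute value, for every $r$.

Assume that all these events occur, that fewer than $m/4$ particles die, and that fewer than $m/4$ are slow. Then at least $m/2$ particles of each sign are neither dead nor slow. They belong to every $I_r$, and they make period $r_0$ busy. So there is a first busy period $r$. For this $r$, at the end,
\[
\sum Y_{ij}\ge\frac cN\cdot2^rmN\cdot\frac m2-m^2L^{-1/4}\ge c\,2^rm^2 .
\]
On the other hand, \eqref{eq:sup} bounds by $C2^rm$ the sum of the terms frozen at the death of any one particle. If $i$ and $j$ are both alive at the end, then $Y_{ij}=0$ unless $i$ is late. The terms of this kind belonging to one late particle again sum to at most $C2^rm$. Therefore
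\[
\#\{\text{dead particles}\}+\#\{\text{late particles}\}\ge c_1m,
\]
where $c_1>0$ does not depend on $r_0$ or $C_1$.

\emph{Choice of the constants.} By \eqref{eq:local}, a given particle is slow on account of period $r>r_0$ with probability at most $C2^{-r}$. Using also \eqref{eq:global}, choose $r_0$ and then $C_1$ so that the expected numbers of slow and of late particles are at most $m/32$ and $c_1m/16$. By Markov's inequality, with probability at least $1/2$, at least $\min\{1/4,c_1/2\}\,m$ particles die. The coupling fails with probability at most $2n^{-c}$, by Corollary \ref{cor:band}(b), and otherwise all deaths are annihilations.
\end{proof}

\subsection{Small Groups}

\begin{prop}\label{prop:small}
Let $S,S'\in\band(n^{0.8})$ and $1\le m\le L^{1/30}$. The probability of an annihilation in the first $C\sqrt L\,N$ rounds is at least $cm^2/\sqrt L$.
\end{prop}
\begin{proof}
Put $A=\sqrt L$. By Corollary \ref{cor:band}(b), it suffices to prove the bound for the probability of a death. We stop at the first death.

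\emph{Separating the particles.} By Lemma \ref{lem:apriori}, the expected total number of steps is at most $NL^2$. So among the first $\lceil L^2\rceil$ periods of $\lceil N/L^2\rceil$ rounds, there is a deterministic one in which the expected number of steps is at most $N$. It ends at a time $t_1\le2N$.

By \eqref{eq:local}, with probability $1-o(1)$ every particle which survives this period makes at least $L^{-8}N$ steps in it. Let $s_i$ count the steps in this period, and let $b=\lceil L^{-8}N\rceil$. By \eqref{eq:F}, for any two particles, $F_{b-s_i-s_j}(z_i,z_j)$ has expectation at most $C\log L$ at time $t_1$. Since $m^2\log L=o(A)$, Markov's inequality shows that with probability $1-o(1)$, either a death has occurred by time $t_1$, or at that time
\begin{equation}\label{eq:sep}
K_N(z_i,z_j)\le A\qquad\text{for all }i\ne j .
\end{equation}
So we may start from a state satisfying \eqref{eq:sep}. From now on $s_i$ counts the steps after $t_1$. We run for $\lceil C_0AN\rceil$ rounds, or until the first death.

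\emph{Two close encounters at once are unlikely.} Let $a=\lceil AN\rceil$, and put
\[
Y_{ij}=K_{a-s_i-s_j}(z_i,z_j),\qquad X_{ij}=K_{3a-s_i-s_j}(z_i,z_j).
\]
By \eqref{eq:heat} and \eqref{eq:sep}, initially $cA\le Y_{ij}\le X_{ij}\le CA$. Let $\lambda=L/m^2$, so that $A/\lambda=m^2/A=o(1)$. Let $Q$ be the event that at some moment two different pairs both have $Y\ge\lambda$.

For disjoint pairs, $X_{ij}X_{i'j'}$ is a nonnegative supermartingale. So the probability that both have $Y\ge\lambda$ at some moment is at most $C(A/\lambda)^2$.

For pairs $\{i,j\}$ and $\{i,j'\}$ with a common particle, consider
\[
\Theta=\sqrt{X_{ij}\,X_{ij'}\,X_{jj'}} .
\]
A step changes at most two of the three factors. Hence $\Theta$ is a supermartingale, by \eqref{eq:count} and the Cauchy--Schwarz inequality.

Suppose that $Y_{ij},Y_{ij'}\ge\lambda$. Then $s_j+s_{j'}<2a$, so $X_{jj'}\ge K_N(z_j,z_{j'})$. Since $K_a\le K_N+CA$, both $K_N(z_i,z_j)$ and $K_N(z_i,z_{j'})$ are at least $\lambda/2$. By \eqref{eq:K} and the triangle inequality, $K_N(z_j,z_{j'})\ge c\lambda$. Thus $\Theta\ge c\lambda^{3/2}$, which happens at some moment with probability at most $C(A/\lambda)^{3/2}$. Summing over the pairs of pairs,
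\[
\P[Q]\le Cm^4(A/\lambda)^{3/2}=Cm^7A^{-3/2}.
\]

\emph{Conclusion.} Let $\Sigma$ be the sum of $Y_{ij}$ over positive $i$ and negative $j$. It is a martingale with initial value at least $cm^2A$, and it is always at most $Cm^2L$. Off $Q$ it is at most $CL+m^2\lambda\le CL$. Its final value is zero if no death occurs and every particle makes at least $a$ steps. Using \eqref{eq:global}, we obtain
\[
cm^2A\le CL\,\P[\text{a death occurs}]+Cm^2L\big(2me^{-A}+Cm^7A^{-3/2}\big).
\]
Since $L=A^2$ and $m^7\le L^{7/30}=o(A^{1/2})$, the last term is $o(m^2A)$. So a death occurs with probability at least $cm^2A/L=cm^2/\sqrt L$.
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $(B_t)$ and $(B_t')$ be the coupled chains, now run without the stopping convention. The quantity $M_t=|B_t\setminus B_t'|$ is nonincreasing. First wait $CNL$ rounds. We then use $O(L)$ blocks of rounds. By Corollary \ref{cor:band}(a), with probability $1-o(1)$ both sets are in $\band(n^{0.8})$ at the start of every block. All the estimates below are restricted to the event that this has been so up to the current block.

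We interpolate, as in the path coupling method of \textsc{Bubley and Dyer} \cite{BD}. Suppose that $M_t\ge m$ at the start of a block. Join $B_t$ to $B_t'$ by a sequence of $k$-element sets lying between $B_t\cap B_t'$ and $B_t\cup B_t'$, such that consecutive sets differ by $m$ particles of each sign, except that the last two may differ by fewer. All these sets are in $\band(n^{0.8})$, and at least $M_t/(2m)$ consecutive pairs differ by exactly $m$. Run all the sets with the same walkers. At the end of the block, $M$ is at most the sum of the distances between consecutive sets.

First take $m=m_1=\lceil L^3\rceil$ and blocks of $CN$ rounds. By Proposition \ref{prop:large}, as long as $M\ge m_1$, each block multiplies $M$ in conditional expectation by at most $1-c$. Since $M\le N$, after $CL$ blocks we have $M<m_1$ with probability $1-o(1)$.

Next take $m=m_2=\lfloor L^{1/30}\rfloor$ and blocks of $C\sqrt L\,N$ rounds. By Proposition \ref{prop:small}, as long as $M\ge m_2$, the corresponding factor is at most $1-cm_2/\sqrt L$. After $C\sqrt L\,(\log L)/m_2$ blocks, which last $o(NL)$ rounds in total, we have $M<m_2$ with probability $1-o(1)$.

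Finally, when $1\le M<m_2$, Proposition \ref{prop:small} applies to the two chains themselves. Each block decreases $M$ with probability at least $cM^2/\sqrt L$. So the expected number of further blocks needed to reach $M=0$ is at most
\[
C\sqrt L\sum_{j\ge1}j^{-2}\le C\sqrt L .
\]
By Markov's inequality, $CNL$ further rounds suffice, except with probability at most $1/8$. Altogether the chains coincide after $CNL$ rounds with probability at least $7/8-o(1)$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together prove \eqref{eq:main}.

\paragraph*{Remarks.}
The question in \cite{GP} is posed for discretizations of smooth domains, with sources near two boundary points. That setting is not covered here. The proof of Proposition \ref{prop:speed} uses the fact that vertical translation commutes with the Laplacian, which fails where the interface meets a curved lattice boundary. The proof of Theorem \ref{thm:lower} uses the flatness of the equilibrium interface. By contrast, Lemma \ref{lem:energy} has an analogue on every finite graph, and the annihilation arguments of Section \ref{sec:mix} use the geometry only through \eqref{eq:heat}--\eqref{eq:G}, Corollary \ref{cor:band} and Proposition \ref{prop:speed}.

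The constants in \eqref{eq:main} do not match, and we do not know whether the chain has a cutoff.

\end{document}
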